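# Strings of Bethe roots and Hall conductance in the Harper equation at arbitrary anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the Bethe roots of the Harper equation at flux $P/Q$ and any anisotropy $\lambda$, for all band centers and, when $Q$ is odd, all band edges. The Hall conductance of a gap is exactly a winding number of the Bethe polynomial. This polynomial is asymptotically a product of at most three string polynomials, of radii $\sqrt\lambda$, $1$ and $1/\sqrt\lambda$, whose lengths solve Diophantine equations. For typical flux, the total distance of all roots from the strings is bounded by a power of $\log Q$, uniformly in $\lambda$ and in the state.

---

**1.** A lattice electron in a magnetic field of $\eta$ flux quanta per plaquette obeys the Harper equation

$$\psi_{n+1}+\psi_{n-1}+2\lambda\cos(k_y+2\pi n\eta)\psi_n=E\psi_n ,\tag{1}$$

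where $\lambda$ is the ratio of the two hopping amplitudes. By duality we may take $0<\lambda\le1$. For $\eta=P/Q$, the states at the centers and edges of bands are encoded by polynomials of degree $Q-1$, whose roots satisfy Bethe equations [1,2].

Abanov, Talstra and Wiegmann [3,4] proposed that at $\lambda=1$ these roots group into *strings* whose lengths are Hall conductances. Their evidence is heuristic and numerical. The roots are known explicitly at $E=0$ [5], and have been analyzed semiclassically for $\eta=1/Q$ [6]. The anisotropic Bethe equations appear in [7]. We know of no theorem on the position of their roots, and no proof at any $\lambda$ that the roots carry the Hall conductance.

In this letter we prove that

(i) for every $\lambda$, including $\lambda=1$, the Hall conductance $\sigma$ of a gap is a winding number of the Bethe polynomial at its edge, so at least $2|\sigma|$ roots lie exactly on the unit circle;

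(ii) the wave function is a product of at most three string polynomials, up to an explicit error;

(iii) for $\lambda<1$ the roots on the unit circle form a single string, of length $2|\sigma|$ up to an explicit error.

No Diophantine condition is needed.

Several ideas have precedents. Gap labels are winding numbers in the theories of rotation numbers and of edge states [8]. Han and Schlag [9] relate zeros of Dirichlet determinants near circles to Avila's acceleration. Averaging transfer matrices over a rational orbit, as in Sec. 7, is a device of Avila [10]. Lemma 1 is in the spirit of Baxter's $Q$-operator; Qu and Wang [11] use other explicit identities for the same recurrence at $\lambda=1$.

**2. *The Bethe Ansatz.*** Let $P/Q$ be in lowest terms with $Q\ge3$, and put

$$\gamma=\pi P/Q,\qquad q^{1/2}=e^{i\gamma/2},\qquad L=\tfrac12\log(1/\lambda),\qquad D=\tfrac12(Q-1).$$

Equation (1) depends only on $P$ mod $Q$. We use this freedom to set up two cases:

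- *centers:* $P$ is odd and $\zeta=ie^{-L}$;
- *edges:* $Q$ is odd, $4\mid P$ and $\zeta=e^{-L}$.

Let $a(\theta)=(1-\zeta e^{i\theta})(1-\zeta e^{-i\theta})$, $d(\theta)=a(\theta+\pi)$ and $z=e^{i\theta}$. Up to a rotation of $z$ and the sign of $E$, the functional equation of [3,7] is

$$q^{1/2}a(\theta+\tfrac\gamma2)\Psi(qz)+q^{-1/2}d(\theta-\tfrac\gamma2)\Psi(z/q)=E\Psi(z).\tag{2}$$

We seek $\Psi=\sum_{m=0}^{Q-1}c_mz^m=\prod_i(z-z_i)$. Setting $z=z_i$ in (2) gives the Bethe equations.

With $s_m=2\sin m\gamma$ and $\xi_m=2\cos(m+\frac12)\gamma$, Eq. (2) reads

$$Ec_m=(1+\zeta^2)\xi_mc_m-i\zeta(s_mc_{m-1}+s_{m+1}c_{m+1}).\tag{3}$$

Here $s_0=s_Q=0$ and the intermediate $s_m$ are nonzero. So $E$ determines $\Psi$, and $c_0c_{Q-1}\ne0$. Writing $[m]!=s_1\cdots s_m$ and $y=\zeta^2$, we have

$$c_m=\frac{c_0R_m(E)}{(-i\zeta)^m[m]!},\qquad R_{m+1}=(E-(1+y)\xi_m)R_m+ys_m^2R_{m-1},\quad R_0=1.\tag{4}$$

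The allowed energies are the zeros of $R_Q$. We check in Sec. 4 that in the first case they are the $Q$ band centers. In the second they are the top of the spectrum and the edges of the gaps with an odd number $k$ of bands below them. The symmetry $E\to-E$ gives the other edges, with the same polynomials.

**3. *String theorems.*** We need three notions.

a) *Hall conductance.* The $k$-th gap carries the conductance $\sigma_k$ defined by $P\sigma_k\equiv k\pmod Q$ and $-Q/2<\sigma_k\le Q/2$ [12]. For an edge state, $\sigma$ denotes the conductance of its gap. At the top of the spectrum $k=Q$ and $\sigma=0$.

b) *String content.* For an edge state put

$$N_0=2|\sigma|,\qquad N_-=N_+=D-|\sigma|.$$

For the center of the $k$-th band from the bottom, put $N_0=0$ and $N_+=Q-1-N_-$, where $N_-\in\{0,\dots,Q-1\}$ is the unique solution of

$$(2N_-+1)P\equiv\pm(2Q-2k+1)\pmod{4Q}.\tag{5}$$

In particular $N_+-N_-\equiv\pm(\sigma_k+\sigma_{k-1})\pmod Q$. Omitting factors of degree zero, define

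$$\Psi^{\rm str}(z)=(z^{N_-}-e^{-LN_-})(z^{N_0}-1)(z^{N_+}-e^{LN_+}).$$

c) *Error scale.* Let $b_1,b_2,\dots$ be the partial quotients of the fractional part of $P/Q$, and $Q_0=1,Q_1,\dots$ the denominators of its convergents. Put

$$\Lambda=\sum_i b_i\log(2Q_{i-1})\ \ge\ \log Q,\qquad K=e^\Lambda .$$

Throughout, $C$ denotes absolute constants, $t=\log|z|$, and $\langle\cdot\rangle_t$ is the mean over the circle $|z|=e^t$.

**Theorem 1.**
(a) *For an edge state and any $\lambda$, a unimodular multiple $f(\theta)$ of $z^{-D}\Psi(z)$ is real on $|z|=1$. The curve $f(\theta)+if(\theta+\gamma)$ avoids the origin and has winding number $\sigma$. Hence at least $2|\sigma|$ distinct roots lie on the unit circle.*

(b) *For a band center and $\lambda<1$, exactly $N_-$ roots lie inside the unit circle and exactly $N_+$ lie outside.*

**Theorem 2.** *The following hold for every $\lambda$ and every center or edge state.*

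(a) *For all real $t$, $\ \big\langle\,\big|\log|\Psi/\Psi^{\rm str}|\,\big|\,\big\rangle_t\le C\Lambda$.*

(b) *The roots can be matched with those of $\Psi^{\rm str}$ so that*

$$\sum_{i=1}^{Q-1}\big|\log(z_i/z_i^{\rm str})\big|\le C\Lambda\log(2+Q/\Lambda).$$

(c) *For an edge state and $\lambda<1$, at most $2|\sigma|+C\Lambda/L$ roots lie on the unit circle. If $\sigma\neq0$, the distinct ones $e^{i\theta_j}$, taken in cyclic order, satisfy*

$$\sum_j\Big|\theta_{j+1}-\theta_j-\frac{\pi}{|\sigma|}\Big|\le \frac{C\Lambda\,(1+1/L)}{|\sigma|}.$$

If $P/Q$ tends to any irrational number, then $\Lambda=o(Q)$. Indeed, each fixed $b_i$ is eventually constant, $b_i\le Q_i/Q_{i-1}$, and $\sum Q_i\le4Q$. So the three strings give the asymptotic distribution of roots in every incommensurate limit. Along the convergents of almost every $\eta$ one has $\Lambda=O(\log^{2+\varepsilon}Q)$.

As an illustration, take the golden mean, for which $\Lambda=O(\log^2Q)$. The total displacement of all the roots is then $O(\log^3Q)$. For fixed $\lambda<1$, the spacings in the central string, of length $l=2|\sigma|$, are correct on average to $O(l^{-2}\log^2Q)$. Up to the logarithms, this is the accuracy $l^{-2}$ anticipated in [3].

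**4. *A product formula.*** Let $U,V$ be unitaries with $UV=q^2VU$, and let $H=U+U^{-1}+y(V+V^{-1})$. Since $y=\pm\lambda$, this is the Harper operator. Define the Weyl ordering

$${\rm Op}(e^{in\phi+in'\phi'})=q^{-nn'}U^nV^{n'},$$

and put $p_k(\phi)=\prod_{j=0}^{k-1}(2\cos\phi-\xi_j)$.

**Lemma 1.** *With the binomial coefficients extended by continuity in $\gamma$,*

$$R_m(H)=\sum_{j+k=m}\frac{[m]!}{[j]!\,[k]!}\,y^k\,{\rm Op}\big(p_j(\phi)p_k(\phi')\big).$$

*Proof.* We have $H\,{\rm Op}F={\rm Op}(\mathcal HF)$, where

$$\mathcal HF=\sum_\pm\big[e^{\pm i\phi}F(\phi,\phi'\pm\gamma)+ye^{\pm i\phi'}F(\phi\mp\gamma,\phi')\big].$$

It suffices to compute $R_m(\mathcal H)1$ for generic $\gamma$. The factorization $p_k=(-1)^k\prod_{j=-k}^{k-1}2\sin\frac12(\phi+(j+\frac12)\gamma)$ gives

$$p_k(\phi\pm\gamma)=p_{k-1}(\phi)\big[2\cos(\phi\pm k\gamma)-2\cos\tfrac\gamma2\big].$$

So the functions $e_k=p_k/[k]!$, with $e_{-1}=0$, satisfy

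$$2\cos\phi\;e_k=s_{k+1}e_{k+1}+\xi_ke_k,$$
$$e_k(\phi\pm\gamma)=\cos k\gamma\;e_k-\big[\sin(k-\tfrac12)\gamma\pm\sin\phi\big]e_{k-1}.$$

Apply $\mathcal H$ to $F_m=\sum_{j+k=m}y^ke_j(\phi)e_k(\phi')$. The terms containing $\sin\phi\sin\phi'$ are $\mp2iy\sin\phi\sin\phi'F_{m-1}$, and they cancel. In what remains, the coefficient of $y^ke_j(\phi)e_k(\phi')$ is:

- for $j+k=m+1$: $\ s_j\cos k\gamma+s_k\cos j\gamma=s_{m+1}$;
- for $j+k=m$: $\ \xi_j\cos k\gamma-s_k\sin(j+\frac12)\gamma+y[\xi_k\cos j\gamma-s_j\sin(k+\frac12)\gamma]=(1+y)\xi_m$;
- for $j+k=m-1$: $\ -y[\xi_j\sin(k+\frac12)\gamma+\xi_k\sin(j+\frac12)\gamma]=-ys_m$.

Thus $[m]!F_m$ obeys the recurrence (4), with $E$ replaced by $\mathcal H$. ∎

At $m=Q$ only the two extreme terms survive. On Bloch waves with $U^Q=e^{iQk_x}$ and $V^Q=e^{iQk_y}$ we obtain Chambers' relation [13],

$$R_Q(E)=p_Q(k_x)+y^Qp_Q(k_y).$$

Here $p_Q=2\cos Q\phi$ for odd $P$, and $p_Q=2\cos Q\phi-2$ for $4\mid P$. This identifies the zeros of $R_Q$ as claimed in Sec. 2. They are eigenvalues of Hermitian Bloch matrices and depend continuously on $\lambda$.

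**Lemma 2.** (a) *If $|w|\le1$ and $n\le Q$, then $\prod_{j<n}|1-wq^{2j}|\le K^C$.*

(b) *If $0<h\le2\pi$ and $C\Lambda/h\le n\le Q$, then every arc of length $h$ contains one of the points $\theta+2j\gamma$, $0\le j<n$.*

*Proof.* We use the Denjoy–Koksma inequality [14]. It says that the sum of a function over $Q_{i-1}$ consecutive points of the rotation by $2\gamma$ differs from $Q_{i-1}$ times its mean by at most its variation. Any $n\le Q$ consecutive points split into blocks, with at most $b_i$ blocks of length $Q_{i-1}$ for each $i$.

For (a), take $|w|=1$ by the maximum principle. On each block use $\max(\log|1-e^{i\theta}|,-\log Q_{i-1})$, which has mean $O(1/Q_{i-1})$ and variation $2\log(2Q_{i-1})$. For (b), use the indicator function of the arc. ∎

Separating even and odd $j$ gives $\prod_{j<n}|1-wq^j|\le K^C$ for $n\le2Q$. So for $k<Q$ the Fourier coefficients of $p_k$ have $\ell^1$ norm at most $K^C$. Also $|[k]!|\ge K^{-C}$, because $\prod_{j=1}^{Q-1}|1-q^{2j}|=Q$ and the missing factors are bounded by Lemma 2(a).

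Since $|R_m(E)|\le\|R_m(H)\|$ and $|y|\le1$, Lemma 1 and (4) give our basic estimate:

$$|c_m|\le K^Ce^{Lm}|c_0|.\tag{6}$$

**5. *Exact counts.*** Put $f=e^{i\theta/2}\Psi$ for centers, and let $f$ be a unimodular multiple of $z^{-D}\Psi$ for edges. Write

$$f_j=f(\theta+j\gamma),\qquad a_j=a(\theta+(j+\tfrac12)\gamma),\qquad d_j=d(\theta+(j+\tfrac12)\gamma).$$

Equation (2) becomes

$$a_jf_{j+1}+d_{j-1}f_{j-1}=Ef_j.\tag{7}$$

The *transposed* equation is (7) with $a$ and $d$ exchanged. It is solved by $g(\theta)=f(\theta+\pi)$. If $u$ solves (7) and $v$ solves the transposed equation, then

$$[u,v]=a_0u_1v_0-d_0u_0v_1$$

is invariant under $\theta\to\theta+\gamma$.

*Proof of Theorem 1(a).* Equation (7) is real, and its solution of degree $D$ is unique up to a factor. So $f$ can be taken real.

Suppose $f_0=f_1=0$ at a real $\theta$. On the real axis $a$ can vanish only at $0$, and $d$ only at $\pi$. As $Q$ is odd, these points lie on different orbits. Hence (7) can be iterated in at least one direction, and $f$ vanishes at $Q$ distinct points. This is impossible for degree $D$.

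The winding number is therefore defined and independent of $\lambda$. As $\lambda\to0$, the energy tends to $2\cos\omega$, where $\omega=\pi(Q-k)/Q\in[0,\pi)$ and $\sigma\gamma\equiv-\omega\pmod{2\pi}$. Every limit point of the normalized $f$ is then a multiple of some $\cos(\sigma\theta+\theta_0)$. For this function the curve is an ellipse traversed with winding number $\sigma$, or a nonzero constant if $\sigma=0$.

A curve with winding number $\sigma$ meets the imaginary axis at least $2|\sigma|$ times. ∎

*Proof of Theorem 1(b).* Now the $c_m$ are real, and $d=\bar a$ on the real axis. So $f^*(\theta)=f(-\theta)$ solves the transposed equation. The current $\mathcal J=[f,f^*]$ contains only the powers $z^{-Q},\dots,z^Q$, and $q$ has order $2Q$. Hence $\mathcal J$ is constant.

Suppose $\mathcal J=0$. Then the rational function $\varphi=f/f^*$ satisfies $\varphi(qz)/\varphi(z)=d_0/a_0$. Follow the orbit of the zero of $a_0$ of modulus $e^{-L}<1$. It contains one simple zero of $a_0$ and, $Q$ steps later, one simple zero of $d_0$. The order of $\varphi$ is thus constant on each half of the orbit, and differs by one between the halves. So $\varphi$ has at least $Q$ zeros or at least $Q$ poles in $\mathbb C\setminus\{0\}$. It has at most $Q-1$ of each, a contradiction.

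On the unit circle we therefore have

$$0<|\mathcal J|\le2|a_0f_0f_1|.\tag{8}$$

No root crosses this circle while $0<\lambda<1$. As $\lambda\to0$, the system (3) becomes diagonal with distinct entries $\xi_m$, and the $k$-th center tends to $2\cos\frac{\pi(2Q-2k+1)}{2Q}$. By (5), the normalized $\Psi$ tends to a multiple of $z^{N_-}$. ∎

**6. *Band centers.*** Put

$$\Omega(t)=N_-\max(t,-L)+N_0\max(t,0)+N_+\max(t,L).$$

In this section and the next we prove

$$\big\langle\,\big|\log|\Psi|-\Omega\big|\,\big\rangle_t\le C\Lambda\qquad\text{for all }t.\tag{9}$$

The same bound holds for $\Psi^{\rm str}$ with a constant on the right. So (9) implies Theorem 2(a).

For centers we may assume $L>0$, since the case $L=0$ follows by continuity. Define real numbers $\nu$ and $M$ by

$$M=|c_0|e^{L\nu}=e^{L(Q-1-\nu)}.$$

The sequence $(-1)^mc_{Q-1-m}$ solves (3) with energy $-E$. Applying (6) from both ends gives $|c_m|\le K^CMe^{-L|m-\nu|}$. For suitable $C$ it follows that

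$$h=\nu\max(t,-L)+(Q-1-\nu)\max(t,L)+C\Lambda-\log|\Psi|\ \ge0.$$

We claim that $\langle\log|\Psi|\rangle_0\ge\log M-1$. If $L\nu<1$ or $L(Q-1-\nu)<1$, this follows from Jensen's inequality

$$\langle\log|\Psi|\rangle_t\ge\max(\log|c_0|,(Q-1)t).\tag{10}$$

Otherwise let $g^*(\theta)=f^*(\theta+\pi)$, which solves (7). Then $[g^*,g]=-\mathcal J$.

By invariance, $[f,g]$ contains only $z^0$ and $z^{2Q}$, and $[g^*,f^*]$ contains only $z^0$ and $z^{-2Q}$. In both, the two coefficients have moduli $2e^{-L}c_0^2$ and $2e^{-L}$.

At a zero of $a_0$ every bracket equals $-d_0u_0v_1$, so there $[f,f^*][g^*,g]=[f,g][g^*,f^*]$. Consequently

$$|\mathcal J|^2\ge4e^{-2L}\,|e^{2QL}-c_0^2|\,|c_0^2-e^{-2QL}|\ge M^4 .$$

Averaging the logarithm of (8), with $\langle\log|a_0|\rangle_0=0$, proves the claim.

On $[-L,L]$ the function $\langle h\rangle_t$ is concave and nonnegative, and it is at most $C\Lambda$ at $t=0$. So it is $O(\Lambda)$ on this interval, and its slope at $0$ is $O(\Lambda/L)$. By Theorem 1(b) that slope equals $\nu-N_-$. Outside the interval, (10) gives $\langle h\rangle_t\le C\Lambda$. Replacing $\nu$ by $N_-$ costs $O(\Lambda)$, and (9) follows.

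**7. *Band edges.*** Write $f=\sum_{|n|\le D}\hat f_ne^{in\theta}$, where $|\hat f_{\pm D}|=1$. Choose $\nu\ge0$ such that $M=|\hat f_\nu|\geq1$ is maximal. Put

$$\delta=Me^{-DL},\qquad \Omega_\nu(t)=\nu|t|+(D-\nu)\max(|t|,L).$$

Since $\Omega-Dt=\Omega_{|\sigma|}$, we must compare $\log|f|$ with $\Omega_{|\sigma|}$.

By (6) and reality, $|\hat f_n|\le K^Ce^{L(D-|n|)}$. Together with $|\hat f_n|\le M$ this gives, for suitable $C$,

$$h=\Omega_\nu+C\Lambda-\log|f|\ \ge0,\qquad \delta\le K^Ce^{-L\nu}.\tag{11}$$

Jensen's formula, with $t_i=\log|z_i|$, reads

$$\langle\log|f|\rangle_t=\tfrac12\sum_i|t-t_i|\ge D|t|.\tag{12}$$

Fix a large absolute constant $C_0$. If $QL<C_0\Lambda$, both $\Omega_\nu$ and $\Omega_{|\sigma|}$ equal $D|t|+O(\Lambda)$, and (9) follows from (11) and (12). So assume $QL\ge C_0\Lambda$. We work in the annulus $|t|\le L'=L-1/Q$.

a) *Transfer matrices.* Let $\mathbf f=(f_0,f_1)^T$. Let $T_j(\theta)$ be the matrix that propagates solutions of (7) by $j$ steps, so that $\det T_1=d_0/a_1$.

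In the annulus, each $a_j$ and $d_j$ is a product of two factors $1-w$ with $|w|\le e^{-1/Q}$. For such $w$ we have $\prod_{j<Q}|1-wq^j|=|1-w^Q|\ge1-1/e$. By Lemma 2, any product of at most $Q+1$ consecutive $a_j$, or $d_j$, has modulus between $K^{-C}$ and $K^C$.

Put $\rho_j=\prod_{i=0}^{j-1}d_i/a_i$. Then $\rho_jg_j$ is a second solution of (7), and

$$T_j=\Phi_j\Phi_0^{-1},\qquad \Phi_j=\begin{pmatrix}f_j&\rho_jg_j\\ f_{j+1}&\rho_{j+1}g_{j+1}\end{pmatrix},\qquad \det\Phi_0=-\frac{[f,g]}{a_0}.$$

The bracket $[f,g]$ has degree $Q$, is $\gamma$-periodic, and is odd under $\theta\to\theta+\pi$. Equation (7) is symmetric under $\theta\to\pi-\theta$, so $\hat f_D^2=\hat f_{-D}^2=\pm1$. Computing the extreme coefficients gives

$$[f,g]=\pm4e^{-L}\cos Q\theta .$$

On $|t|=L'$ the entries of $\Phi_j$ are at most $K^Ce^{DL}$, while $|\det\Phi_0|\ge e^{2DL}/C$. By the maximum principle,

$$\|T_j\|\le K^C\qquad(|t|\le L',\ 0\le j\le Q).\tag{13}$$

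Next, $\Phi_Q=\Phi_0\,{\rm diag}(1,\rho_Q)$ and $\rho_Q-1=4e^{-QL}\cos Q\theta/\prod_{j<Q}a_j$. The cosine cancels against $\det\Phi_0$ in $T_Q-I$. Hence, for real $\theta$,

$$\|T_Q-I\|+|\rho_Q^{-1}-1|\le K^C\delta^2.\tag{14}$$

b) *Two harmonics determine $f$.* For $|n|\le D$ define the row vectors

$$\beta_n(\theta)=\frac1Q\sum_{j=0}^{Q-1}q^{-nj}\,(1,0)\,T_j(\theta).$$

They are analytic and bounded by $K^C$ in the annulus. Because $f$ has only $Q$ harmonics, we have exactly

$$\beta_n\mathbf f=\hat f_ne^{in\theta}.\tag{15}$$

In particular $|\beta_\nu|\ge1/(\sqrt2Q)$ for real $\theta$.

Write $\beta_\nu=(u,v)$, $\beta_n=(u',v')$ and $J=uv'-vu'$. Cramer's rule gives

$$Jf_0=\hat f_\nu e^{i\nu\theta}v'-\hat f_ne^{in\theta}v,\qquad Jf_1=\hat f_ne^{in\theta}u-\hat f_\nu e^{i\nu\theta}u'.\tag{16}$$

Call $\nu$ *large* if $L\nu\ge C_2\Lambda$, with $C_2$ fixed below. We choose $n$ so that $|J|\ge1/(2Q^2)$ at some real point.

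- If $\nu$ is not large, such an $n$ exists because $\sum_n\beta_n=(1,0)$ and $\sum_nq^n\beta_n=(0,1)$.
- If $\nu$ is large, take $n=-\nu$, so that $\beta_n=\overline{\beta_\nu}$ on the real axis. By (16) and analyticity,
$$\langle|J|^2|\mathbf f|^2\rangle_0\ge2M^2\big(\tfrac1{2Q^2}-K^Ce^{-2\nu L'}\big)\ge\frac{M^2}{2Q^2}$$
once $C_2$ is big enough. Since $|\mathbf f|^2\le2Q^2M^2$, the bound on $J$ follows.

**Lemma 3.** *There is an absolute constant $C_1$ with the following property. If $\delta\le K^{-C_1}$, then $|J|\ge K^{-C}$ on the whole real axis, and $|n|\le\nu+C\Lambda/L$.*

*Proof.* For real $\theta$, (14) gives

$$\beta_n(\theta+\gamma)T_1(\theta)=q^n\beta_n(\theta)+O(K^C\delta^2).$$

The weight $W=Q^{-1}\sum_{j<Q}\rho_j^{-1}$ satisfies $W(\theta+\gamma)=(d_0/a_0)W(\theta)+O(K^C\delta^2)$. On the real axis it lies between $K^{-C}$ and $K^C$. So $Y=WJ/a_0$ obeys

$$Y(\theta+\gamma)=q^{\nu+n}Y(\theta)+O(K^C\delta^2).$$

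Also $|Y|\le K^C$ in the annulus, so $|\hat Y_\ell|\le K^Ce^{-|\ell|L'}$.

Let $\ell_0\equiv\nu+n\pmod Q$ with $|\ell_0|\le D$. The harmonics with $|\ell|>D$ contribute at most $K^Ce^{-DL}\le K^C\delta$. The remaining ones with $\ell\ne\ell_0$ contribute at most $K^C\delta^2$, since $|q^\ell-q^{\ell_0}|\ge4/Q$. Thus

$$Y=\hat Y_{\ell_0}e^{i\ell_0\theta}+O(K^C\delta).$$

We know that $|Y|\ge K^{-C}$ at one real point. For $C_1$ large enough, $|\hat Y_{\ell_0}|$, $|Y|$ and $|J|$ are therefore at least $K^{-C}$ everywhere on the real axis. The decay of $\hat Y_\ell$ then forces $L|\ell_0|\le C\Lambda$. Finally, $|n|\le|\ell_0-\nu|$. ∎

Fix $C_2$ so that, by (11), a large $\nu$ implies $\delta\le K^{-C_1}$. We claim that in all cases

$$M\ge K^{-C}e^{L(D-\nu)}.\tag{17}$$

This is immediate if $\delta>K^{-C_1}$. Otherwise the convex function $\langle\log|J|\rangle_t$ is at least $-C\Lambda$ at $t=0$ and at most $C\Lambda$ at $t=-L'$. So it is at least $-C\Lambda$ at $t=L'$. Average the logarithm of the first equation in (16) over $t=L'$ and use (12). This gives $DL'\le\log M+\nu L+C\Lambda$, which is (17).

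c) *From the vector to its components.* By (15) and (17), $|\mathbf f|\ge K^{-C}e^{\Omega_\nu}$ on the circle $t=L/2$. We transfer this bound to $f$ in the mean.

By Lemma 2(b) there is an odd $r\le Q$ such that

$$r\gamma\equiv\varepsilon\pmod{2\pi},\qquad|\varepsilon|\le L/4,\qquad(r-1)L\le C\Lambda.$$

(For $L\ge4\pi$ take $r=1$.) We have $(T_r)_{12}=\Pi_{r-1}/(a_1\cdots a_{r-1})$, where

$$\Pi_0=1,\qquad\Pi_1=E,\qquad\Pi_{j+1}=E\Pi_j-a_jd_j\Pi_{j-1}.$$

For even $j$, the top coefficient of $\Pi_j$ is that of $z^j$ and has modulus $e^{-jL}$. Hence $\langle\log|(T_r)_{12}|\rangle_{L/2}\ge-C\Lambda$.

By (13), $|(T_r)_{12}|\,|\mathbf f|\le K^C\max(|f_0|,|f_r|)$. Therefore

$$\big\langle\min\big(h(\theta),h(\theta+\varepsilon)\big)\big\rangle_{L/2}\le C\Lambda.$$

The function $h\ge0$ is superharmonic in the strip $0<t<L$. For a nonnegative superharmonic function in the unit disc, the mean over $[-\frac12,\frac12]$ is at most $C$ times the value at any point $|w|\le\frac12$. This follows from the Riesz representation and Harnack's inequality, since the Green function satisfies $\int_{-1/2}^{1/2}G(x,w')dx\le C(1-|w'|)\le C'G(w,w')$.

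Apply this in discs of radius $L/2$ centered on the line $t=L/2$, and average over the centers. We get $\langle h\rangle_{L/2}\le C\Lambda$. Concavity extends the bound to $0\le t\le L$, Eq. (12) to $t\ge L$, and symmetry to $t\le0$. Thus

$$\big\langle\,\big|\log|f|-\Omega_\nu\big|\,\big\rangle_t\le C\Lambda\qquad\text{for all }t.\tag{18}$$

d) *The peak is the Hall conductance.* Let $Z$ be the number of roots on the unit circle, counted with multiplicity. The $t_i$ are symmetric about $0$, so (12) increases by at least $ZL/2$ between $t=0$ and $t=L$. With (18) and Theorem 1(a),

$$2|\sigma|\le Z\le2\nu+C\Lambda/L.\tag{19}$$

Conversely, $\nu\le|\sigma|+C\Lambda/L$. This is trivial unless $\nu$ is large.

If $\nu$ is large, $J=2i\,{\rm Im}(u\bar v)$ on the real axis. By Lemma 3, $|v|\ge K^{-C}$ there, and $u/v$ stays in one open half-plane. The curve

$$\hat f_\nu e^{i\nu\theta}/v=(u/v)f_0+f_1$$

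is thus homotopic to $\pm if_0+f_1$. Theorem 1(a) gives $|\nu-{\rm wind}\,v|=|\sigma|$.

The winding number of $v$ is the slope at $0$ of the convex function $\langle\log|v|\rangle_t$. This function is at least $-C\Lambda$ at $0$ and at most $C\Lambda$ at $\pm L'$, so the slope is $O(\Lambda/L)$. In all cases, therefore,

$$L\big|\nu-|\sigma|\big|\le C\Lambda.\tag{20}$$

Equations (18) and (20) prove (9).

**8. *From wave functions to roots.***

*Proof of Theorem 2(b).* We first match the moduli. The derivative of $\langle\log|\Psi|\rangle_t-\Omega(t)$ is the difference between the radial counting functions of $\Psi$ and $\Psi^{\rm str}$. It is monotone on each of the intervals cut out by $0$ and $\pm L$. By (9) its $L^1$ norm is $O(\Lambda)$. Matching the moduli in increasing order therefore gives

$$\sum_i|t_i-t_i^{\rm str}|\le C\Lambda.\tag{21}$$

Now work on the cylinder with coordinates $(\arg z,t)$. Let $\mu$ be the counting measure of the roots, and let $\mu_0=\Delta\Omega/2\pi$. The measure $\mu_0$ is uniform on each of the three circles. It can be transported to the roots of $\Psi^{\rm str}$ at cost $O(1)$. By Kantorovich duality and Birkhoff's theorem, it suffices to bound $\int\varphi\,d(\mu-\mu_0)$ for 1-Lipschitz $\varphi$.

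Let $\varphi_\rho$ be the mollification of $\varphi$ at scale $\rho$. Take dyadic $\rho$ from $\rho_0\asymp\min(1,\Lambda/Q)$ up to $1$, and write

$$\varphi=\bar\varphi(t)+(\varphi-\varphi_{\rho_0})+\sum_\rho\chi_\rho .$$

Here $\bar\varphi$ is the angular mean of $\varphi_1$, $\chi_1=\varphi_1-\bar\varphi$, and $\chi_\rho=\varphi_\rho-\varphi_{2\rho}$ for $\rho<1$. We have $|\nabla^j\chi_\rho|\le C\rho^{1-j}$ for $j\le2$.

The first term contributes $O(\Lambda)$ by (21). The second contributes $O(Q\rho_0)=O(\Lambda)$.

Split each $\chi_\rho$ with a smooth cutoff in $t$ that equals $1$ within distance $\rho$ of the three circles and vanishes beyond $3\rho$.

- The far part is $O(\rho)$ and vanishes on the support of $\mu_0$. By (21) it meets at most $C\Lambda/\rho$ roots, so it contributes $O(\Lambda)$.
- The near part has Laplacian $O(1/\rho)$, supported on a $t$-set of length $O(\rho)$. Since $2\pi(\mu-\mu_0)=\Delta(\log|\Psi|-\Omega)$, it contributes $O(\Lambda)$ by (9).

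There are $O(\log(2+Q/\Lambda))$ scales. ∎

*Proof of Theorem 2(c).* If $QL<C_0\Lambda$, or if $\nu$ is not large, then $2|\sigma|\le Z\le C\Lambda/L$ and both claims are immediate.

Otherwise (19) and (20) give the count. By (16), the real zeros of $f$ are the points where

$$\chi(\theta)=\nu\theta+\arg\hat f_\nu-\arg v(\theta)\in\pi\mathbb Z.$$

Consider a disc of radius $\rho=\min(L',1)$ about a real point $\theta_0$. In it $|v/v(\theta_0)|\le K^C$. By Jensen's formula, $v$ has $O(\Lambda)$ zeros $w_i$ within distance $\rho/2$ of $\theta_0$. Landau's lemma [15] gives

$$\frac{v'(\theta)}{v(\theta)}=\sum_i\frac1{\theta-w_i}+O(\Lambda/\rho)\qquad(|\theta-\theta_0|\le\rho/4),$$

where $v'$ now denotes the derivative. So $\arg v$ has variation $O(\Lambda)$ on each segment of length $\rho/2$. With (20), the function $\chi-|\sigma|\theta$ has variation at most $C\Lambda(1+1/L)$ over a period.

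Between consecutive zeros of $f$, the phase $\chi$ changes by at most $\pi$. Hence the positive parts of $|\sigma|(\theta_{j+1}-\theta_j)-\pi$ sum to at most this variation. The sum of these numbers themselves is at least $\pi(2|\sigma|-Z)\ge-C\Lambda/L$. The two bounds together prove the claim. ∎

**9. *What remains open.*** The three strings can be told apart as soon as $L\gg\Lambda\log Q/Q$, which for typical flux is very close to the critical point. At $\lambda=1$ their circles coincide. There Theorem 2 gives equidistribution of the roots with the stated error, and Theorem 1(a) recovers the Hall conductance exactly. The band conductance $\sigma_k-\sigma_{k-1}$ used in [3] is then read off from the winding numbers at the two edges of the band.

We have not proved the finer parent–daughter recursion proposed in [3] for $\lambda=1$. Band edges at even $Q$ are not described by (2) and are also not covered. The string radii fitted numerically in [3] correspond to a total displacement of order $\log Q$ at the golden mean. This suggests that Theorem 2 is sharp up to logarithms, and that the hierarchical tree is encoded in its error term.

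**References**

[1] P. B. Wiegmann, A. V. Zabrodin, Phys. Rev. Lett. **72**, 1890 (1994); Nucl. Phys. B **422**, 495 (1994).

[2] L. D. Faddeev, R. M. Kashaev, Commun. Math. Phys. **169**, 181 (1995).

[3] A. G. Abanov, J. C. Talstra, P. B. Wiegmann, *Asymptotically exact solutions of Harper equation*, cond-mat/9803179.

[4] A. G. Abanov, J. C. Talstra, P. B. Wiegmann, Nucl. Phys. B **525**, 571 (1998).

[5] Y. Hatsugai, M. Kohmoto, Y.-S. Wu, Phys. Rev. Lett. **73**, 1134 (1994); Phys. Rev. B **53**, 9697 (1996).

[6] I. V. Krasovsky, cond-mat/9808066.

[7] P. B. Wiegmann, hep-th/9909083, Eqs. (20) and (25).

[8] R. Johnson, J. Moser, Commun. Math. Phys. **84**, 403 (1982); Y. Hatsugai, Phys. Rev. Lett. **71**, 3697 (1993).

[9] R. Han, W. Schlag, arXiv:2212.05988.

[10] A. Avila, *Almost reducibility and absolute continuity I*, arXiv:1006.0704.

[11] Y. Qu, P. Wang, arXiv:2611.33930.

[12] D. J. Thouless, M. Kohmoto, M. P. Nightingale, M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

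[13] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[14] M. Herman, Publ. Math. IHÉS **49**, 5 (1979), Ch. VI.

[15] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford, 1986), §3.9, Lemma α.
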